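# Short proofs of three theorems of "More on cardinal arithmetic"

Claude

*Autonomous unpublished manuscript*

## An Annotated Table of Contents

**§0 What is quoted.** We list the textbook pcf facts that we use. No lemma of Shelah's paper [Sh410] is assumed.

**§1 On cofinal families with few restrictions.** We prove one known lemma, which serves all later sections.

**§2 Entangled orders.** [Sh410] has three results labelled Theorem, and we take 4.1 as the main one: if $\kappa^{+4}\le\operatorname{cf}\lambda<\lambda\le2^\kappa$, there is an entangled linear order of cardinality $\lambda^+$, with large density in every interval. We prove it with no division into cases, and $\lambda\le 2^{\kappa^+}$ suffices.

**§3 The question of Gerlits, Hajnal and Szentmiklóssy.** We prove Theorem 3.7 of [Sh410]. Its main step needs only one elementary submodel.

**§4 Strongly almost disjoint families.** We prove Theorem 6.1 of [Sh410], without reconstructing Skolem hulls.

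Each of the three statements has a slip in the arXiv text. Remarks 2.2A, 3.1A and 4.2A say how we read them. Sections 2, 3 and 4 are independent of one another.

## §0 What is quoted

Gothic letters denote sets of regular cardinals with $|\mathfrak a|<\min\mathfrak a$. Products are ordered pointwise, and $f\restriction\nu$ means $f\restriction(\mathfrak a\cap\nu)$. We put $\max\operatorname{pcf}\emptyset=0$ and $J_{<\theta}[\mathfrak a]=\{\mathfrak b\subseteq\mathfrak a:\max\operatorname{pcf}\mathfrak b<\theta\}$. A *model* is an elementary submodel of a large $(H(\chi^*),\in)$ having the objects fixed so far as elements.

**0.1 Facts** (Shelah [Sh:g]; references are to [AM]).

(a) (§§3–4.) For $\mathfrak a\ne\emptyset$, $\max\operatorname{pcf}\mathfrak a$ exists, is regular, is at least $\sup\mathfrak a$, and equals the cofinality of $\prod\mathfrak a$. Each $J_{<\theta}[\mathfrak a]$ is an ideal, and $\prod\mathfrak a$ is $\theta$-directed modulo it.

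(b) (4.8.) Each $\theta\in\operatorname{pcf}\mathfrak a$ has a *generator*: a set $\mathfrak b\subseteq\mathfrak a$ with $\max\operatorname{pcf}\mathfrak b=\theta\notin\operatorname{pcf}(\mathfrak a\setminus\mathfrak b)$.

(c) (2.23.) If $\aleph_0<\operatorname{cf}\mu<\mu$, there is a club $C(\mu)\subseteq\mu$ of order type $\operatorname{cf}\mu$, consisting of cardinals above $\operatorname{cf}\mu$, with $\max\operatorname{pcf}\{\nu^+:\nu\in C(\mu)\}=\mu^+$. (The usual statement gives true cofinality $\mu^+$ modulo bounded sets. A tail then lies in the generator for $\mu^+$.) By (a), every unbounded subset of $\{\nu^+:\nu\in C(\mu)\}$ also has $\max\operatorname{pcf}$ equal to $\mu^+$.

(d) (2.17.) For regular uncountable $\rho$ there are clubs $S_\alpha\subseteq\alpha$ of order type $\rho$, for $\alpha<\rho^{++}$ of cofinality $\rho$, such that every club of $\rho^{++}$ includes some $S_\alpha$.

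(e) (2.15 and 2.21; used only in §4.) Let $|\mathfrak a|\le\tau<\min\mathfrak a$ and let $\theta>\sup\mathfrak a$ be regular. Let $I$ be a proper ideal on $\mathfrak a$ containing the finite sets, with $\prod\mathfrak a/I$ $\theta$-directed. Then there are regular $\nu'\in(\tau,\nu]$, for $\nu\in\mathfrak a$, with $\operatorname{tcf}(\prod_{\nu\in\mathfrak a}\nu'/I)=\theta$.

A *scale* for $\mathfrak a$ is a pointwise cofinal sequence in $\prod\mathfrak a$, of length $\theta=\max\operatorname{pcf}\mathfrak a$, that is strictly increasing modulo $J_{<\theta}[\mathfrak a]$. By (a), every cofinal subset of $\prod\mathfrak a$ contains a scale.

## §1 On cofinal families with few restrictions

The following lemma is essentially Shelah's ([Sh:g, II §3 and VIII §1]; compare [Sh410, 2.2A] and [GS]). We give a compact form of the usual argument with characteristic functions [AM, §5].

**1.1 Lemma.** Let $\tau$ be an infinite cardinal. Consider the sets $\mathfrak b$ of at most $\tau$ regular cardinals, all above $\tau^+$ and below a fixed bound. We can assign to them families $F_{\mathfrak b}\subseteq\prod\mathfrak b$ such that:

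1. $F_\emptyset=\{\emptyset\}$, and $|F_{\mathfrak b}|\le\max\operatorname{pcf}\mathfrak b$ for $\mathfrak b\ne\emptyset$;
2. if $\mathfrak a$ is such a set and $\mathcal B$ is a family of at most $\tau$ subsets of $\mathfrak a$, then $\{g\in\prod\mathfrak a: g\restriction\mathfrak b\in F_{\mathfrak b}\text{ for all }\mathfrak b\in\mathcal B\}$ is cofinal in $\prod\mathfrak a$.

*Proof.* For each $\mathfrak b\neq\emptyset$ fix a scale $\langle f_\alpha:\alpha<\theta\rangle$. For $\alpha<\beta<\theta$, and for $\gamma<\theta$ of cofinality $\tau^+$, let
$$\mathfrak b_{\alpha,\beta}=\{\nu\in\mathfrak b:f_\alpha(\nu)\ge f_\beta(\nu)\},\qquad \bar f^{\mathfrak b}_\gamma(\nu)=\min\Big\{\sup_{\alpha\in C}f_\alpha(\nu):C\text{ a club of }\gamma\Big\}.$$
Then $\max\operatorname{pcf}\mathfrak b_{\alpha,\beta}<\theta$. By recursion on $\theta$, let $F_{\mathfrak b}$ consist of the functions which, for some $\alpha,\beta,\gamma$, agree with a member of $F_{\mathfrak b_{\alpha,\beta}}$ on $\mathfrak b_{\alpha,\beta}$ and with $\bar f^{\mathfrak b}_\gamma$ elsewhere. Clause 1 is clear.

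Given $\mathfrak a$, $\mathcal B$ and $h\in\prod\mathfrak a$, take an increasing continuous chain $\langle N_\xi:\xi<\tau^+\rangle$ of models of size $\tau$, with $N_\xi\in N_{\xi+1}$ and $\mathfrak a\cup\mathcal B\cup\{h\}\subseteq N_0$. Let $N$ be its union. For $\nu\in\mathfrak a$ put $g_\xi(\nu)=\sup(N_\xi\cap\nu)$ and $g(\nu)=\sup(N\cap\nu)$. Then $h<g\in\prod\mathfrak a$. We claim:

$(*)$ If $\emptyset\ne\mathfrak b\subseteq\mathfrak a$, $\mathfrak b\in N$, $\theta=\max\operatorname{pcf}\mathfrak b$ and $\gamma=\sup(N\cap\theta)$, then $g$ agrees with $\bar f^{\mathfrak b}_\gamma$ on $\mathfrak b\setminus\mathfrak b_{\alpha,\beta}$ for some $\alpha<\beta$ in $N\cap\theta$.

Since $\mathfrak b_{\alpha,\beta}\in N$, induction on $\theta$ then gives $g\restriction\mathfrak b\in F_{\mathfrak b}$, and clause 2 follows.

The ordinals $\sup(N_\xi\cap\theta)$ lie in $N$ and form a club of $\gamma$ of order type $\tau^+$. As $|\mathfrak b|\le\tau$, a single club $C\subseteq N$ attains all the minima defining $\bar f^{\mathfrak b}_\gamma$. Hence $\bar f^{\mathfrak b}_\gamma\le g$ on $\mathfrak b$.

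Let $\mathfrak c$ be the set where this inequality is strict. For some $\xi$ we have $\bar f^{\mathfrak b}_\gamma<g_\xi$ on $\mathfrak c$. Choose $\alpha\in N\cap\theta$ with $g_\xi\restriction\mathfrak b<f_\alpha$, and $\beta\in C$ above $\alpha$. On $\mathfrak c$ we have $f_\beta\le\bar f^{\mathfrak b}_\gamma<g_\xi<f_\alpha$, so $\mathfrak c\subseteq\mathfrak b_{\alpha,\beta}$. $\square_{1.1}$

## §2 Entangled orders

Building entangled orders from scales whose trees have small levels is due to Shelah [Sh:g, II §4], as is the idea of using such trees in two stages. The difficulty in [Sh410, 4.1] is to find suitable sets of cardinals. That proof has four cases and two subcases. It uses a least singular cardinal with large pp, an analysis of pcf-inaccessibility, and several advanced theorems of [Sh:g].

Here the sets come from one recursion inside $C(\lambda)$, the club guessing recursion from Shelah's proof of the $\aleph_{\omega_4}$ bound. The closest other work is [Sh462]. Its §3 derives entangled orders in many successor cardinals from a generalization of that bound, and its §5 analyses the proof in [Sh410].

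**2.1 Definition.** Let $\theta$ be regular.

1) A linear order of cardinality $\theta$ is *entangled* if, for all $n<\omega$, $u\subseteq n$ and pairwise distinct $x^\ell_\xi$ ($\ell<n$, $\xi<\theta$), there are $\xi<\zeta$ such that $x^\ell_\xi<x^\ell_\zeta\Leftrightarrow\ell\in u$ for all $\ell<n$.

2) A family $\langle<_s:s\in S\rangle$ of linear orders on a set of cardinality $\theta$ is *entangled* if, for all distinct $s_0,\dots,s_{n-1}$, all $u\subseteq n$ and all one-to-one sequences $\langle x^\ell_\xi:\xi<\theta\rangle$ ($\ell<n$), there are $\xi<\zeta$ such that $x^\ell_\xi<_{s_\ell}x^\ell_\zeta\Leftrightarrow\ell\in u$ for all $\ell<n$.

3) A nonempty $\mathfrak a$ is *separated* if it has no last element and $\max\operatorname{pcf}(\mathfrak a\cap\nu)<\nu$ for every $\nu\in\mathfrak a$.

**2.2 Theorem.** Let $\rho$ be regular and uncountable, let $\rho^{++}<\operatorname{cf}\lambda<\lambda\le2^\rho$, and let $\chi<\lambda$. Then there is an entangled linear order of cardinality $\lambda^+$ in which every interval $(x,y)$, $x<y$, has density greater than $\chi$.

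**2.2A Remark.** Taking $\rho=\kappa^+$ gives both parts of [Sh410, 4.1]. The cardinality is printed there as $\lambda$. The table of contents, the proof and the application in 4.4 of that paper all have $\lambda^+$.

*Proof.* Let $\tau=\operatorname{cf}\lambda$. Let $E$ be the part of $C(\lambda)$ above $\chi$ and $\tau^+$, and put $\mathfrak d=\{\mu^+:\mu\in E\}$. Then $\max\operatorname{pcf}\mathfrak d=\lambda^+$, and 1.1 applies to the subsets of $\mathfrak d$. Call $\nu\in\mathfrak d$ *good* if there is an entangled family of $\lambda$ linear orders on $\nu$. We need two facts.

**2.3 Fact.** If $\mathfrak a\subseteq\mathfrak d$ is separated and $\theta=\max\operatorname{pcf}\mathfrak a$, there is $I\subseteq\prod\mathfrak a$ of cardinality $\theta$ with the following properties.

(a) For $\nu\in\mathfrak a$, the set $T_\nu=\{f\restriction\nu:f\in I\}$ has cardinality less than $\nu$.

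(b) Suppose $\mathfrak b\subseteq\mathfrak a$, $\max\operatorname{pcf}\mathfrak b=\theta$, $0<n<\omega$, and $\langle f^\ell_\xi:\xi<\theta\rangle$ is a one-to-one sequence in $I$ for each $\ell<n$. Then there are $\nu\in\mathfrak b$ and $X\subseteq\theta$ of order type $\nu$ such that, for each $\ell$, as $\xi$ runs through $X$, $f^\ell_\xi\restriction\nu$ is constant and $f^\ell_\xi(\nu)$ is strictly increasing.

**2.4 Fact.** The good cardinals are unbounded in $\lambda$.

*Proof of 2.2 from the Facts.* Go through the good cardinals in increasing order, and put $\nu$ into $\mathfrak a$ exactly when $\max\operatorname{pcf}(\mathfrak a\cap\nu)<\nu$. A good cardinal above $\max\operatorname{pcf}\mathfrak a$ would have been put into $\mathfrak a$, which is absurd. So $\max\operatorname{pcf}\mathfrak a=\lambda^+$ by 2.4. Thus $\mathfrak a$ has no last element, and it is separated.

Take $I$ from 2.3. For each $\nu\in\mathfrak a$ choose an entangled family $\langle<_t:t\in T_\nu\rangle$ of orders on $\nu$. Order $I$ lexicographically: if $f$ and $g$ first differ at $\nu$, let
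$$f<g\iff f(\nu)<_{f\restriction\nu}g(\nu).$$

*Entangledness.* Let $u\subseteq n$ and pairwise distinct $f^\ell_\xi$ ($\ell<n$, $\xi<\lambda^+$) be given. Passing to $\lambda^+$ many $\xi$, we may fix $\nu_0\in\mathfrak a$ such that, for each $\xi$, the $n$ functions $f^\ell_\xi\restriction\nu_0$ are distinct. Apply 2.3(b) to $\mathfrak b=\mathfrak a\setminus\nu_0$, obtaining $\nu$ and $X$. The constant values $t_\ell=f^\ell_\xi\restriction\nu$ ($\xi\in X$) are distinct. So there are $\xi<\zeta$ in $X$ with $f^\ell_\xi(\nu)<_{t_\ell}f^\ell_\zeta(\nu)\Leftrightarrow\ell\in u$. This says that $f^\ell_\xi<f^\ell_\zeta\Leftrightarrow\ell\in u$.

*Density.* The *cones* $\{f\in I:f\restriction\nu=t\}$, for $\nu\in\mathfrak a$ and $t\in T_\nu$, are convex, and there are at most $\lambda$ of them. Delete all cones of size at most $\lambda$, leaving $I'$. Then delete the maximum of $K\cap I'$ for each cone $K$ for which it exists, leaving $I^*$. At most $\lambda$ points are lost. So $I^*$ is entangled, and every cone meeting $I'$ contains $\lambda^+$ points of $I^*$.

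Let $f<g$ in $I^*$. In a cone containing $f$ but not $g$ there is $h\in I'$ above $f$. A cone $K$ containing $h$ but neither $f$ nor $g$ lies inside $(f,g)$. Apply 2.3(b), with $n=1$, to the points of $K\cap I^*$. It gives $\nu>\chi$ and $\nu$ points of $K\cap I^*$ with distinct values at $\nu$. Small enough cones around them are pairwise disjoint, lie in $K$, and contain $\lambda^+$ points of $I^*$ each. So $(f,g)$ has density at least $\nu$. $\square_{2.2}$

*Proof of 2.3.* By 1.1, the functions $f$ with $f\restriction\nu\in F_{\mathfrak a\cap\nu}$ for all $\nu\in\mathfrak a$ are cofinal in $\prod\mathfrak a$. Let $I$ be a scale chosen among them. Clause (a) holds because $\mathfrak a$ is separated.

For (b), put $g_\xi=\min_{\ell<n}f^\ell_\xi$. Given $h\in\prod\mathfrak a$, all but fewer than $\theta$ members of $I$ exceed $h$ modulo $J_{<\theta}[\mathfrak a]$, so some $g_\xi$ does too. Since $\mathfrak b\notin J_{<\theta}[\mathfrak a]$, no $h$ bounds all the $g_\xi$ on $\mathfrak b$. Hence for some $\nu\in\mathfrak b$ the values $g_\xi(\nu)$ are unbounded in $\nu$.

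As $|T_\nu|^n<\nu$, they remain unbounded on a set of $\xi$ on which each $f^\ell_\xi\restriction\nu$ is constant. From this set choose $\xi_\varepsilon$, for $\varepsilon<\nu$, with $g_{\xi_\varepsilon}(\nu)$ above all $f^\ell_{\xi_{\varepsilon'}}(\nu)$ for $\varepsilon'<\varepsilon$. Finally pass to a subsequence of length $\nu$ on which $\xi_\varepsilon$ increases. $\square_{2.3}$

*Proof of 2.4.* Start with any $\mu_0\in E$, and take the $S_\alpha$ from 0.1(d). Choose an increasing continuous sequence $\langle\mu_\beta:\beta\le\rho^{++}\rangle$ in $E$ such that $\mu_{\beta+1}$ exceeds each of the cardinals
$$m(\alpha,\beta)=\max\operatorname{pcf}\{\mu_\xi^+:\xi\in S_\alpha,\ \xi\le\beta\}$$
that is below $\lambda$. This is possible because $\rho^{++}<\operatorname{cf}\lambda$.

Let $\mu^*=\mu_{\rho^{++}}$, and fix $\alpha$ such that $\mu_\xi\in C(\mu^*)$ for all $\xi\in S_\alpha$. For every $\beta<\rho^{++}$ we have $m(\alpha,\beta)\le(\mu^*)^+<\lambda$, and therefore $m(\alpha,\beta)<\mu_{\beta+1}$.

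The set $S=\{\xi\in S_\alpha:\mu_\xi\in C(\mu_\alpha)\}$ is a club of $\alpha$. Put
$$\mathfrak b=\{\mu_\xi^+:\xi\in S\text{ has an immediate predecessor in }S\}.$$
If $\beta$ is the predecessor of $\xi$, then $\max\operatorname{pcf}(\mathfrak b\cap\mu_\xi^+)\le m(\alpha,\beta)<\mu_{\beta+1}\le\mu_\xi$. So $\mathfrak b$ is separated and has order type $\rho$. By 0.1(c), each unbounded subset of $\mathfrak b$ has $\max\operatorname{pcf}$ equal to $\mu_\alpha^+$. We show that $\mu_\alpha^+$ is good.

Take $I\subseteq\prod\mathfrak b$ from 2.3, so $|I|=\mu_\alpha^+$. Partition $\mathfrak b$ into unbounded sets $\mathfrak b_\varepsilon$, $\varepsilon<\rho$. Since $\lambda\le2^\rho$, Hausdorff's theorem gives an independent family $\langle A_s:s<\lambda\rangle$ of subsets of $\rho$. Let $<_s$ be the lexicographic order on $I$ that orders a coordinate $\nu\in\mathfrak b_\varepsilon$ in the usual way if $\varepsilon\in A_s$, and in reverse otherwise.

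Given distinct $s_\ell$, a set $u\subseteq n$ and one-to-one sequences in $I$, choose $\varepsilon$ with $\varepsilon\in A_{s_\ell}\Leftrightarrow\ell\in u$. Apply 2.3(b) to $\mathfrak b_\varepsilon$. Any $\xi<\zeta$ in the resulting $X$ are as required in 2.1(2). $\square_{2.4}$

## §3 The question of Gerlits, Hajnal and Szentmiklóssy

The question comes from [GHS]. It is answered in [Sh410, 3.7] and taken up again in [Sh513, §6]. The function $g$ and the use of witnesses in 3.2 below come from [Sh410]. We replace its chain of models, its use of Fodor's lemma and its two final cases by one application of elementarity.

Fix an infinite cardinal $\kappa$. Write $A(\sigma,\theta)$ if there are $f_\alpha:\kappa\to\sigma$, for $\alpha<\theta$, such that $\alpha<\beta$ implies $f_\alpha(i)<f_\beta(i)$ for some $i$. Recall that $\operatorname{pp}^+(\lambda)>\mu$ means that $\operatorname{cf}(\prod\mathfrak e/D)\ge\mu$ for some cofinal $\mathfrak e\subseteq\lambda$ of size $\operatorname{cf}\lambda$ and some ultrafilter $D$ on $\mathfrak e$ containing no bounded set.

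**3.1 Theorem.** For ordinals $\theta>\sigma>\kappa$ the following are equivalent.

(A) $A(\sigma,\theta)$.

(B) For every regular $\mu\le\theta$ above $\sigma$ and $2^\kappa$, there is a singular $\lambda$ with $\operatorname{cf}\lambda\le\kappa$, $2^\kappa<\lambda\le\sigma$ and $\operatorname{pp}^+(\lambda)>\mu$.

**3.1A Remark.** Clause (B) in [Sh410] agrees with ours unless $|\theta|=|\sigma|>2^\kappa$. In that case (A) always holds, while the printed clause can fail, for example when $\sigma=(2^\kappa)^+$ and $\theta=\sigma+1$.

**3.2 Claim.** If $\mu>2^\kappa$ is regular and $A(\lambda,\mu)$ holds, then $\max\operatorname{pcf}\mathfrak a\ge\mu$ for some $\mathfrak a\subseteq(2^\kappa,\lambda]$ with $|\mathfrak a|\le\kappa$.

*Proof.* Fix a witness $\langle f_\alpha:\alpha<\mu\rangle$. Take a model $N\supseteq2^\kappa$ of size $2^\kappa$, closed under $\kappa$-sequences, and let $\beta=\sup(N\cap\mu)$. Let $g(i)$ be the least ordinal in $N$ that is $\ge f_\beta(i)$, and let $Y=\{i:f_\beta(i)<g(i)\}$. Then $g,Y\in N$. For $i\in Y$ we have $N\cap g(i)\subseteq f_\beta(i)$, so $\operatorname{cf}g(i)>2^\kappa$.

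Suppose $\mathfrak a=\{\operatorname{cf}g(i):i\in Y\}$ is not as required. By 0.1(a) there is a cofinal $G\subseteq\prod_{i\in Y}g(i)$ with $G\in N$ and $|G|<\mu$. Say that $\alpha$ *fits* $h\in G$ if $f_\alpha\ge h$ on $Y$ and $f_\alpha=g$ off $Y$.

The ordinal $\beta$ fits every $h\in G\cap N$. By elementarity, every $h\in G$ has an ordinal that fits it. The least such ordinals have a bound in $N\cap\mu$, so all are below $\beta$. Take $h\in G$ above $f_\beta\restriction Y$, and $\alpha<\beta$ fitting $h$. Then $f_\alpha\ge f_\beta$ everywhere, a contradiction. $\square_{3.2}$

*Proof of 3.1.* **(B)⇒(A).** Suppose $\mu\le\theta$ is least such that $A(\sigma,\mu)$ fails. Constant functions show that $\mu>\sigma$. Characteristic functions of pairwise incomparable subsets of $\kappa$ show that $\mu>2^\kappa$.

Also $\mu$ is a regular cardinal. Otherwise, split $\mu$ into a sequence of length $<\mu$ of consecutive intervals, each of order type $<\mu$. Give each $\alpha<\mu$ two functions side by side, one for the index of its interval and one for its position there. This would witness $A(\sigma,\mu)$.

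Now (B) gives an increasing $\mu$-sequence in some $\prod\mathfrak e/D$ with $\mathfrak e\subseteq\sigma$ and $|\mathfrak e|\le\kappa$. It witnesses $A(\sigma,\mu)$, a contradiction.

**(A)⇒(B).** Fix $\mu$ as in (B), and let $\lambda\le\sigma$ be least with $A(\lambda,\mu)$. Composing witnesses shows that $A(\lambda',\lambda)$ and $A(\lambda,\mu)$ imply $A(\lambda',\mu)$. A scale for $\mathfrak c$ witnesses $A(\sup\mathfrak c,\max\operatorname{pcf}\mathfrak c)$ when $|\mathfrak c|\le\kappa$. So by minimality:

$(\dagger)$ If $|\mathfrak c|\le\kappa$ and $\sup\mathfrak c<\lambda$, then $\max\operatorname{pcf}\mathfrak c<\lambda$.

Take $\mathfrak a$ from 3.2. As $\lambda<\mu$, we may discard $\lambda$ and $(2^\kappa)^+$ from it. By $(\dagger)$, $\mathfrak a$ is unbounded in $\lambda$, so $\operatorname{cf}\lambda\le\kappa$ and $2^\kappa<\lambda$. It remains to find $\mathfrak e\subseteq\lambda$ with $|\mathfrak e|\le\operatorname{cf}\lambda$ and $\max\operatorname{pcf}\mathfrak e\ge\mu$, for then $(\dagger)$ gives $\operatorname{pp}^+(\lambda)>\mu$. (This passage from pcf to pp is left implicit in [Sh410]; compare [Sh:g, VIII 1.6].)

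Write $\mathfrak a$ as a union of bounded sets $\mathfrak a_j$, $j<\operatorname{cf}\lambda$. Run the proof of 1.1 with $\tau=2^\kappa$, the set $\mathfrak a^*=\{\max\operatorname{pcf}\mathfrak c:\emptyset\ne\mathfrak c\subseteq\mathfrak a\}\supseteq\mathfrak a$, and $\mathcal B=[\mathfrak a^*]^{\le\kappa}$. For each $g$ it produces, iterating $(*)$ shows that $g\restriction\mathfrak a_j$ is determined by a finite decreasing chain of nonempty sets $\mathfrak c\subseteq\mathfrak a_j$ together with the values $g(\max\operatorname{pcf}\mathfrak c)$.

Let $\mathfrak e$ collect these cardinals $\max\operatorname{pcf}\mathfrak c$, for all $j$. Then $\mathfrak e\subseteq\lambda$ by $(\dagger)$, and $|\mathfrak e|\le\operatorname{cf}\lambda$. Thus $g\restriction\mathfrak a$ is determined by one of at most $2^\kappa$ systems of chains and by $g\restriction\mathfrak e\in F_{\mathfrak e}$. If every such $\mathfrak e$ had $\max\operatorname{pcf}\mathfrak e<\mu$, then fewer than $\mu$ functions would be cofinal in $\prod\mathfrak a$, contrary to 0.1(a). $\square_{3.1}$

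## §4 Strongly almost disjoint families

We follow each value of a function down a chain of sets of decreasing cardinality. This device appears in [Sh410, §1], and Eisworth [E] developed it for countably complete and normal ideals. Combined with 1.1, it needs no completeness, and it replaces the two towers of Skolem hulls in the original proof.

**4.1 Definition.** Let $J$ be an ideal on $\kappa$, let $\sigma$ be regular and uncountable, and let $\mu>\tau=\kappa^{<\sigma}$. Below, $e$ assigns to each $i<\kappa$ a finite set of regular cardinals in $(\tau,\mu]$, and $e[A]=\bigcup_{i\in A}e(i)$.

- $T^1_J$ is the supremum of the sizes of families $\mathcal F\subseteq{}^\kappa\mu$ in which distinct members agree only on a set in $J$.
- $T^2_J$ is the supremum of the $\theta$ such that, for some $e$, $\max\operatorname{pcf}e[A]\ge\theta$ for all $A\notin J$.
- $T^3_J$ is defined likewise, with $\max\operatorname{pcf}e[A]=\theta$.
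- $T^4_J$ is the supremum of $\min_nT^2_{J+(\kappa\setminus A_n)}$ over increasing sequences $\langle A_n:n<\omega\rangle$ of sets outside $J$ with union $\kappa$.

**4.2 Theorem.** Suppose $\kappa$ is not a countable union of members of $J$, and every set outside $J$ has a subset outside $J$ of size less than $\sigma$. Then $T^3_J=T^2_J\le T^1_J\le T^4_J$.

**4.2A Remark.** The printed definition of $T^4_J$ interchanges the minimum and the supremum, which makes it trivially equal to $T^2_J$. Our definition is the one used in the proof in [Sh410]. We make no claim about the literal reading.

*Proof.* The first two steps are as in [Sh410]. For them, fix $e$, let $\mathfrak a=e[\kappa]$, and let $\theta=\min_{A\notin J}\max\operatorname{pcf}e[A]$. We may assume $\theta>0$.

**$T^2_J=T^3_J$.** We need $\theta\le T^3_J$. If $\theta\le\mu$, use $i\mapsto\{\theta\}$. Otherwise let $I=J_{<\theta^+}[\mathfrak a]$. If $I$ is proper, take the $\nu'$ from 0.1(e), and add $\nu'$ to $e(i)$ for each $\nu\in e(i)$.

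Now $\theta\in\operatorname{pcf}e[A]$ for every $A\notin J$. Indeed, if the old $e[A]$ is in $I$, its $\max\operatorname{pcf}$ is $\theta$. If not, take an ultrafilter containing it and disjoint from $I$, and project along $\nu\mapsto\nu'$. Intersecting every $e(i)$ with a generator for $\theta$ in $e[\kappa]$ gives a witness for $T^3_J$.

**$T^2_J\le T^1_J$.** With the original $e$, take $\langle f_\alpha:\alpha<\theta\rangle$ in $\prod\mathfrak a$, strictly increasing modulo $J_{<\theta}[\mathfrak a]$. The functions $i\mapsto f_\alpha\restriction e(i)$ can be coded as members of ${}^\kappa\mu$. If two of them agree on $A$, then $e[A]\in J_{<\theta}[\mathfrak a]$, so $A\in J$.

**$T^1_J\le T^4_J$.** Let $\lambda=T^4_J$. The choice $e(i)=\{\tau^+\}$ shows that $\lambda\ge\tau^+$. Suppose $\mathcal F$ is as in 4.1 and $|\mathcal F|>\lambda$.

For each nonempty $X\subseteq\mu$ fix a sequence $\langle X[\alpha]:\alpha<c(X)\rangle$ with union $X$, as follows.

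- If $|X|\le\tau$, then $c(X)=\tau$ and the $X[\alpha]$ are singletons.
- Otherwise $c(X)=\operatorname{cf}|X|$, the sequence is increasing, and $|X[\alpha]|<|X|$.

Fix the families $F_{\mathfrak b}$ of 1.1. Take a model $M\supseteq\lambda+1$ of size $\lambda$, and pick $f\in\mathcal F\setminus M$.

We choose sets $X_n(i)\ni f(i)$, starting with $X_0(i)=\mu$. Given $X_n$, write
$$c_n(i)=c(X_n(i)),\qquad\mathfrak a_n(A)=\{c_n(i):i\in A,\ c_n(i)>\tau^+\}.$$
By 1.1, choose $g_n\in\prod\mathfrak a_n(\kappa)$ such that $g_n\restriction\mathfrak a_n(A)\in F_{\mathfrak a_n(A)}$ for all $A\in[\kappa]^{<\sigma}$. Take it so large that $f(i)\in X_n(i)[g_n(c_n(i))]$ whenever $c_n(i)>\tau^+$. For these $i$ put $\alpha_n(i)=g_n(c_n(i))$. For the other $i$ choose any $\alpha_n(i)<c_n(i)$ with $f(i)\in X_n(i)[\alpha_n(i)]$. Let $X_{n+1}(i)=X_n(i)[\alpha_n(i)]$.

For each $i$, the cardinalities $|X_n(i)|$ decrease until $X_n(i)=\{f(i)\}$. So $e(i)=\bigcup_n\mathfrak a_n(\{i\})$ is finite, and the sets $A_n=\{i:X_n(i)=\{f(i)\}\}$ increase to $\kappa$. Almost all $A_n$ are outside $J$. By the definition of $\lambda$, there are $n$ and $A\subseteq A_n$ with $A\notin J$ and $\max\operatorname{pcf}e[A]\le\lambda$. Shrinking $A$, we may assume $|A|<\sigma$.

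Since $\tau^{<\sigma}=\tau<\lambda$, the model $M$ contains $A$ and every partial function from $A$ to $\tau^+$. We show by induction on $k$ that $X_k\restriction A\in M$; this is clear for $k=0$. If it holds for $k$, then $F_{\mathfrak a_k(A)}$ belongs to $M$ and has size at most $\lambda$, so it is included in $M$. Hence $g_k\restriction\mathfrak a_k(A)\in M$. The remaining values of $\alpha_k\restriction A$ form a partial function into $\tau^+$. So $\alpha_k\restriction A\in M$, and $X_{k+1}\restriction A\in M$.

Taking $k=n$ gives $f\restriction A\in M$. But $f$ is the only member of $\mathcal F$ extending $f\restriction A$. So $f\in M$, a contradiction. $\square_{4.2}$
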